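# Crossed products by crossed modules factor in three steps, and not in two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buss and Meyer factored the C\*-crossed product by a crossed module of locally compact groups into four elementary steps, each a group crossed product or a fibre of a $C_0(X)$-algebra. They needed an Abelianness hypothesis that can fail. We remove this hypothesis and reduce the number of steps to three. We prove that three is optimal. For a large class of Lie crossed modules, we show that the crossed product is a direct summand of a single group crossed product.

## 1. Known and new results

A crossed module $\mathcal C=(G,H,\partial,c)$, briefly $(G,H)$, consists of locally compact groups $G,H$, a continuous homomorphism $\partial\colon H\to G$, and a continuous action $c$ of $G$ on $H$ by automorphisms, such that
$$\partial(c_gh)=g\,\partial(h)\,g^{-1},\qquad c_{\partial h}(k)=hkh^{-1}.$$
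Put $L=G/\overline{\partial H}$. The best previous factorisation theorem assumes:

**(Ab)** The crossed module $(\overline{\partial H},H/\ker\partial)$ is equivalent to one with Abelian groups and trivial action.

**Theorem (Buss–Meyer [BM, Theorem 6.1]).** *Assume* (Ab). *There are a locally compact Abelian group $X$ and compact Abelian groups $K,Y$ such that, naturally in the $\mathcal C$-algebra $A$,*
$$A\rtimes\mathcal C\cong (A_1\rtimes K)_1\rtimes L .$$
*The subscripts denote the unit fibres of natural $C_0(X)$- and $C(Y)$-algebra structures.*

Condition (Ab) holds when $G$ and $H$ are Lie groups. It fails for $\bigoplus_{\mathbb N}F\subset\prod_{\mathbb N}F$ with $F$ finite and non-Abelian [BM, Example 3.16]. Two steps suffice if $c$ is trivial [BM, Proposition 4.3]. The later paper [BM′] treats iterated crossed products for groupoid fibrations. I know of no later result that weakens (Ab) or shortens the factorisation.

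We prove three new theorems.

**Theorem A.** *Let $\mathcal C$ be any crossed module of locally compact groups. There are a compact group $K$, a locally compact space $Y$ and a point $y_0\in Y$ such that, for every $\mathcal C$-algebra $A$:*

1. *$A$ carries a natural action of $K$;*
2. *$A\rtimes K$ is naturally a $C_0(Y)$-algebra;*
3. *its fibre at $y_0$ carries a natural action of $L$, and there is a natural isomorphism*
$$A\rtimes\mathcal C\cong (A\rtimes K)_{y_0}\rtimes L .$$

*If* (Ab) *holds, $K$ can be chosen Abelian. If $G$ is a Lie group, $K$ can be chosen to be a torus, and $Y$ an Abelian group with unit $y_0$.*

Thus Theorem A is also an improvement in the cases covered by [BM], where it removes their first step. If we allow a noncompact group in place of $K$, the last step can often be removed too.

**Theorem B.** *Let $G$ and $H$ be second countable Lie groups, and assume that the identity component of $\ker\partial$ is compact. There is a second countable Lie group $G'$ acting naturally on every $\mathcal C$-algebra $A$, and a natural central projection $e\in\mathcal M(A\rtimes G')$, such that naturally*
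$$A\rtimes\mathcal C\cong e\,(A\rtimes G').$$
*If $\ker\partial$ is discrete, then $\mathcal C$ is equivalent to a crossed module $(G',\Pi)$ in which $\Pi$ is a countable discrete group with Kazhdan's property* (T).

In this situation $K_*(A\rtimes\mathcal C)$ is a natural direct summand of $K_*(A\rtimes G')$.

**Theorem C.** *There is a crossed module whose crossed product has no factorisation into fewer than three steps, whatever groups, spaces and natural structures are used.*

In our example $H$ is discrete and $G$ is a Lie group with uncountably many components. So the countability assumption in Theorem B cannot be dropped. We do not decide whether there is a second countable example.

## 2. Conventions and reductions

All crossed products are full. No countability is assumed unless stated. A superscript $0$ denotes the identity component.

As in [BM, §2], actions are actions by correspondences. An action of $\mathcal C$ on $A$ is therefore a saturated Fell bundle $\mathcal A$ over $G$ with unit fibre $A$, together with a strictly continuous homomorphism $h\mapsto\upsilon_h$ from $H$ to the unitary multipliers of $\mathcal A$. The multiplier $\upsilon_h$ has degree $\partial h$, and
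$$a\,\upsilon_h=\upsilon_{c_gh}\,a\qquad(a\in\mathcal A_g).\tag{1}$$
Elements of degree $g$ in an equivariant correspondence satisfy the same relation. We have $A\rtimes G=C^*(\mathcal A)$, and $A\rtimes\mathcal C$ is its quotient by the relations $\upsilon_h=1$ [BM, Proposition 2.17]. Actions and equivariant correspondences form a bicategory $\mathfrak{Corr}(\mathcal C)$.

A **factorisation with $n$ steps** is a sequence of functors $\Phi_0,\dots,\Phi_n$ from $\mathfrak{Corr}(\mathcal C)$ to C\*-algebras and correspondences. We require that $\Phi_0(A)=A$, that $\Phi_n(A)$ is naturally \*-isomorphic to $A\rtimes\mathcal C$, and that each $\Phi_i$ arises in one of two ways.

* *Group step.* The functor $\Phi_{i-1}$ is lifted to $\mathfrak{Corr}(J)$ for a locally compact group $J$, and $\Phi_i(A)=\Phi_{i-1}(A)\rtimes J$.
* *Fibre step.* The algebras $\Phi_{i-1}(A)$ are given $C_0(X)$-algebra structures for which all induced correspondences are $C_0(X)$-linear, and $\Phi_i(A)$ is the fibre at a fixed $x\in X$.

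We use the following results of [BM].

**(BM1)** A homomorphism $(G',H')\to(G,H)$ is an *equivalence* if $H'\to H\times_GG'$ is a homeomorphism and the multiplication map $G'\times H\to G$ is an open surjection. It induces an equivalence of action bicategories that preserves underlying algebras and crossed products. An example is $(G,H)\to(G/\partial N,H/N)$, where $N$ is a closed invariant subgroup and $\partial|_N$ is a closed embedding [BM, Lemma 3.3, Theorem 3.5, Example 3.8]. Crossed modules are called equivalent if a zigzag of equivalences joins them.

**(BM2)** The algebra $A\rtimes(\overline{\partial H},H)$ has a natural $L$-action whose crossed product is naturally isomorphic to $A\rtimes\mathcal C$ [BM, Theorem 5.2].

**(BM3)** An equivariant correspondence whose underlying correspondence is a nondegenerate homomorphism $A\to\mathcal M(B)$ is the same as a morphism of Fell bundles extending that homomorphism [BM, Proposition 2.15].

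We say that $\mathcal C$ **reduces** to $\mathcal C'$ if $\mathcal C'$ is obtained by finitely many moves of the following kinds.

* *Pull back* along an open continuous homomorphism $\varphi\colon G'\to G$ with $\varphi(G')\partial(H)=G$. The result is $(G',H\times_GG')$.
* *Divide out* a closed invariant subgroup $N\subset H$ for which $\partial|_N$ is proper. The result is $(G/\partial N,H/N)$.

Both moves preserve density of the range of $\partial$.

**Lemma 1.** *Suppose $\mathcal C$ reduces to $\mathcal C'$. Every $\mathcal C$-algebra $A$ has a natural central projection $p\in\mathcal M(A)$ and a natural $\mathcal C'$-action on $pA$, with $pA\rtimes\mathcal C'\cong A\rtimes\mathcal C$ naturally. If every subgroup divided out meets $\ker\partial$ trivially, then $p=1$ and $\mathcal C'$ is equivalent to $\mathcal C$.*

*Proof.* It suffices to treat one move. Pull-backs are covered by (BM1). For the second move, $Q=N\cap\ker\partial$ is compact and invariant. The projection $p=\int_Q\upsilon_q\,dq\in\mathcal M(A)$ commutes with $\mathcal A$ and with all equivariant correspondences, by (1). Hence $p\mathcal A$ is a saturated Fell bundle over $(G,H/Q)$. The relations $\upsilon_h=1$ force $p=1$, so the crossed product is unchanged. Now apply (BM1) to $N/Q$. ∎

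The next lemma is a form of Noohi's butterfly construction [No].

**Lemma 2.** *Let $\pi\colon E\to G$ be an open continuous surjective homomorphism of locally compact groups. Let $\Lambda\subset H$ be a closed invariant subgroup, and let $\iota\colon\Lambda\to E$ be a closed embedding of groups with*
$$\pi\iota=\partial|_\Lambda,\qquad x\,\iota(\lambda)\,x^{-1}=\iota(c_{\pi x}\lambda)\quad(x\in E,\ \lambda\in\Lambda).$$
*Then $\mathcal C$ reduces to, and is equivalent to, $\bigl(E/\iota\Lambda,\,(H\times_GE)/\Lambda'\bigr)$, where $\Lambda'$ is the graph of $\iota$.*

*Proof.* Pull back along $\pi$. The graph $\Lambda'$ is closed and invariant, and the new boundary map restricts to a closed embedding on it. Divide it out. ∎

Finally, suppose that $c$ preserves Haar measure on $H$, as it does if $G$ is compact or $H$ is discrete. Then $G$ acts on $C^*(H)$, and $\upsilon$ integrates to a nondegenerate homomorphism $C^*(H)\to\mathcal M(A\rtimes G)$. Integrating (1) gives
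$$\upsilon(f)\text{ is a natural central multiplier of }A\rtimes G\text{ for every }f\in C^*(H)^G.\tag{2}$$

## 3. Compact models for crossed modules with dense range

**Proposition 3.** *If $\partial H$ is dense in $G$, then $\mathcal C$ reduces to a crossed module $(K,H')$ with $K$ compact. Moreover, $H'$ has an open vector subgroup contained in the kernel of the boundary map. If $G$ is a Lie group, so is $K$.*

For injective $\partial$, such a model is given in [BM, Theorem 3.14], and Steps 1 and 2 below follow that strategy. A noncompact kernel cannot be divided out. Steps 3 and 4 deal with this difficulty.

We need three classical facts.

**(L1)** Every locally compact group has an open almost connected subgroup. In an almost connected group, the compact normal subgroups with Lie quotient are closed under finite intersections and have trivial intersection (Gleason–Yamabe; see [MZ]).

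**(L2)** A normal analytic subgroup of a simply connected Lie group $S$ is closed and simply connected, and the quotient is simply connected [V, §3.18]. Consequently, a homomorphism from a connected Lie group to $S$ with normal image has closed image and connected kernel.

**(L3)** A standard Borel group with a nonzero $\sigma$-finite right invariant measure has a second countable locally compact group topology inducing its Borel structure [M, Theorem 7.1]. Between second countable locally compact groups, Borel homomorphisms are continuous. Continuous surjective homomorphisms are open and have Borel sections that take compact sets to relatively compact sets.

*Proof of Proposition 3.* We keep the names $G,H$ after each move. The kernel of $\partial$ is central in $H$, so it is fixed by $\partial H$. By density, **$G$ fixes $\ker\partial$ pointwise**.

**Step 1: making $H$ a Lie group.** Pull back to an open almost connected subgroup of $G$. The action on the totally disconnected group $H/H^0$ factors through the compact group $G/G^0$. Intersecting all translates of a compact open subgroup therefore gives an invariant compact open subgroup of $H/H^0$. Its preimage $H_1\subset H$ is open, invariant and almost connected.

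By (L1), $H_1\rtimes G$ has a compact normal subgroup with Lie quotient. Its intersection with $H_1$ is compact and invariant. Dividing this out makes $H$ a Lie group. Next divide out the maximal torus of $(\ker\partial)^0$. Now
$$R=(\ker\partial)^0$$
is a vector group.

**Step 2: a subgroup with cocompact image.** Among the compact normal subgroups $M\subset G$ with Lie quotient, choose one minimising $\dim\partial^{-1}(M)$. For any other such $M'$ we have $\partial^{-1}(M)^0=\partial^{-1}(M\cap M')^0$. Thus $\partial^{-1}(M)^0=R$ by (L1).

Let $S$ be the universal cover of $(G/M)^0$, and pull back along the local isomorphism $G\times_{G/M}S\to G$. We now have a proper open surjection $q\colon G\to S$ with kernel $M$. The homomorphism $d=q\partial$ has dense range, and $(\ker d)^0=R$. The group $S/q(G^0)$ is both connected and totally disconnected. So $q(G^0)=S$, and $G/G^0$ is compact.

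Put $P=H^0$. By (L2), $d(P)$ is closed and $P\cap\ker d=R$. For $g\in G^0$ and $h\in H$ we have $c_g(h)h^{-1}\in P$. Hence $[S,d(H)]\subset d(P)$. By density $S/d(P)$ is Abelian, so $S/d(P)\cong\mathbb R^n$.

Choose $h_1,\dots,h_n\in H$ whose images form a basis of $\mathbb R^n$. The subgroup $G_1\subset G$ fixing all the cosets $h_iP$ is open, so it contains $G^0$ and has finite index. Replace the $h_i$ by positive powers with $\partial h_i\in G_1$. Then pull back to $G_1$, replacing $M$ by $M\cap G_1$.

The cosets $h_iP$ are now fixed by $G$. They commute, since $h_ih_jh_i^{-1}=c_{\partial h_i}(h_j)$. Therefore
$$\Lambda=\langle P,h_1,\dots,h_n\rangle$$
is an open, invariant, second countable subgroup of $H$, and $\Lambda/P$ maps isomorphically onto a lattice in $\mathbb R^n$. It follows that
$$\Lambda\cap\ker d=R,\qquad d(\Lambda)\text{ is closed},\qquad T=S/d(\Lambda)\text{ is a torus}.$$

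For $\lambda\in\Lambda$, the map $m\mapsto c_m(\lambda)\lambda^{-1}$ sends $M$ into $\Lambda\cap\ker d=R$. It is a homomorphism because $G$ fixes $R$. A vector group has no nontrivial compact subgroup, so $M$ acts trivially on $\Lambda$. Thus $(S,\Lambda,d,c)$ is a crossed module with kernel $R$ and cokernel $T$.

**Step 3: embedding $\Lambda$ as a cocompact normal subgroup.** We remove the Eilenberg–MacLane obstruction [EM] by averaging. By (L3), choose a Borel section $s\colon T\to S$ and a Borel map $f\colon T^2\to\Lambda$, both with relatively compact image, such that
$$d(f(x,y))=s(x)s(y)s(xy)^{-1},\qquad s(1)=1,\qquad f(1,y)=f(x,1)=1 .$$
Define a bounded Borel map $\omega\colon T^3\to R$ by
$$c_{s(x)}(f(y,z))\,f(x,yz)=\omega(x,y,z)\,f(x,y)\,f(xy,z).$$
Write $R$ additively. Expanding $c_{s(x)}\bigl(c_{s(y)}(f(z,w))f(y,zw)\bigr)f(x,yzw)$ in two ways gives
$$\omega(y,z,w)+\omega(x,yz,w)+\omega(x,y,z)=\omega(xy,z,w)+\omega(x,y,zw).$$
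Put $b(x,y)=\int_T\omega(x,y,w)\,dw$, using normalised Haar measure. Integrating over $w$ gives
$$\omega(x,y,z)+b(y,z)+b(x,yz)-b(x,y)-b(xy,z)=0 .$$
After replacing $f$ by $bf$, which preserves its normalisation, we have $\omega=0$.

Since also $c_{s(x)}c_{s(y)}=\operatorname{Ad}(f(x,y))\,c_{s(xy)}$, the formula
$$(\lambda,x)(\mu,y)=\bigl(\lambda\,c_{s(x)}(\mu)\,f(x,y),\,xy\bigr)$$
makes $E=\Lambda\times T$ a standard Borel group. The product of the right Haar measures is right invariant, so $E$ is locally compact by (L3).

Put $\iota(\lambda)=(\lambda,1)$ and $\pi(\lambda,x)=d(\lambda)s(x)$. These maps and the projection $E\to T$ are Borel homomorphisms. By (L3), $\iota$ is a closed embedding, $E/\iota\Lambda\cong T$, and $\pi\colon E\to S$ is an open continuous surjection. In particular, $E$ is a Lie group. By construction, $\pi\iota=d$ and $x\iota(\lambda)x^{-1}=\iota(c_{\pi x}\lambda)$ for $x\in E$.

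**Step 4: dividing out.** Let $\tilde E=G\times_SE$ and $\tilde\iota(\lambda)=(\partial\lambda,\iota\lambda)$. Lemma 2 applies to $\tilde E\to G$ and $\tilde\iota$. It gives
$$K=\tilde E/\tilde\iota\Lambda,\qquad H'=(H\times_G\tilde E)/\Lambda'.$$
The projection $\tilde E\to E$ is proper and $E/\iota\Lambda$ is compact. Hence $K$ is compact.

Since $\pi^{-1}(d\Lambda)=\iota\Lambda$ and $\Lambda\cap\ker d=R$, the open subgroup $\Lambda\times_G\tilde E$ of $H\times_G\tilde E$ equals $\Lambda'\cdot(R\times\{1\})$. Its image in $H'$ is an open copy of $R$ inside the kernel of the boundary map. Finally, each move we used preserves the property that $G$ is a Lie group. ∎

## 4. Proof of Theorem A

The following lemma replaces the Abelian duality used in [BM].

**Lemma 4.** *Let $(K,H)$ be a crossed module with $K$ compact. Then $C^*(H)^K\cong C_0(Y')$ for a locally compact space $Y'$, and $A\rtimes K$ is naturally a $C_0(Y')$-algebra. The trivial representation of $H$ defines a point $\varepsilon\in Y'$, and*
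$$(A\rtimes K)_\varepsilon=A\rtimes(K,H).$$

*Proof.* Since $c_{\partial h}$ is conjugation by $h$, the algebra $C^*(H)^K$ is central in $C^*(H)$. The group $H$ has arbitrarily small $K$-invariant identity neighbourhoods, so $C^*(H)^K$ contains an approximate unit of $C^*(H)$. Hence $\varepsilon$ is nonzero on it, and (2) gives the $C_0(Y')$-structure.

Let $\rho$ be a nondegenerate representation of $A\rtimes K$. It factors through the fibre exactly when $\rho(\upsilon(f))=\varepsilon(f)1$ for all $f\in C^*(H)^K$. This certainly holds if $\rho(\upsilon_h)=1$ for all $h$.

Conversely, suppose $\rho$ factors through the fibre, and fix $h\in H$. Averaging over $K$ gives an invariant $f\in C_c(H)$ with $f\ge0$, $\int f=1$ and $f(h)>0$. For each unit vector $\xi$,
$$\int_H f(k)\,\|\rho(\upsilon_k)\xi-\xi\|^2\,dk=2-2\operatorname{Re}\langle\xi,\rho(\upsilon(f))\xi\rangle=0 .$$
The integrand is continuous and nonnegative, so $\rho(\upsilon_h)\xi=\xi$. The two quotients have the same representations and are therefore equal. ∎

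For the example $\bigoplus F\subset\prod F$ of Section 1, $Y'$ is the Cantor set $\prod_{\mathbb N}\widehat F$.

*Proof of Theorem A.* Apply Proposition 3 to $(\overline{\partial H},H)$. Lemmas 1 and 4 give a natural central projection $p$ and a natural $K$-action on $pA$ with
$$(pA\rtimes K)_\varepsilon\cong A\rtimes(\overline{\partial H},H).$$
Let $K$ act trivially on $(1-p)A$. Put $Y=Y'\times\{\pm1\}$ and $y_0=(\varepsilon,1)$. In
$$A\rtimes K=(pA\rtimes K)\oplus((1-p)A\rtimes K),$$
place the first summand over $Y'\times\{1\}$ and the second over the point $(\varepsilon,-1)$. The fibre at $y_0$ is $A\rtimes(\overline{\partial H},H)$, and (BM2) completes the factorisation.

Suppose (Ab) holds. Each of our moves induces an equivalence of the crossed modules $(G,H/\ker\partial)$. Indeed, a pull-back induces a pull-back, and dividing out $N$ induces dividing out the image of $N$ in $H/\ker\partial$, which maps homeomorphically onto $\partial N$. So $(K,H'/\ker\partial)$ is equivalent to an Abelian crossed module. By [BM, Theorem 3.14], its commutator map $K\times K\to K$ lifts continuously to $H'/\ker\partial$. This group is discrete, so $K$ has an open Abelian subgroup. Pull back to that subgroup before applying Lemma 4.

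Suppose $G$ is a Lie group. Then $K$ is a Lie group, and we may pull back to $K^0$. Let $R\subset H'$ be the open vector subgroup from Proposition 3. For $h\in H'$, the map $k\mapsto c_k(h)h^{-1}$ takes values in $R$ by connectedness. It is a homomorphism from a compact group to a vector group, hence trivial. Thus $c$ is trivial and $H'$ is Abelian. By density $K$ is Abelian, so it is a torus. Finally, $Y'=\widehat{H'}$. ∎

If $\ker\partial$ has no nontrivial compact subgroup, then $p=1$ in this proof.

## 5. Proof of Theorem B

Groups with property (T) have been constructed as kernels of extensions with prescribed quotient [OW], and with prescribed centre [KT]. We need an embedding into such a group that respects a whole crossed module. The wreath product argument below adapts an idea of B. H. and H. Neumann [NN].

**Lemma 5.** *Let $(\Gamma,H,\partial,c)$ be a crossed module of countable discrete groups. There are a countable group $\Pi$ with property* (T), *an action $\theta$ of $\Gamma$ on $\Pi$, and an injective equivariant homomorphism $j\colon H\to\Pi$ with $\theta_{\partial h}=\operatorname{Ad}j(h)$ for all $h\in H$.*

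*Proof.* Every countable group embeds in a finitely generated group [NN]. Choose a finitely generated $\Sigma\supset H\rtimes\Gamma$. The group $H\rtimes\Gamma$ acts on the set $H$ by $(h\gamma)\cdot k=h\,c_\gamma(k)$, and acts freely on $\Sigma$ by left multiplication. So there is a function $f\colon\Sigma\to H$ with
$$f(h\gamma x)=h\,c_\gamma(f(x))\qquad(h\in H,\ \gamma\in\Gamma,\ x\in\Sigma).$$

Form the unrestricted wreath product $H^\Sigma\rtimes\Sigma$, in which $(\sigma^{-1}F\sigma)(x)=F(\sigma x)$. Let $\theta_\gamma$ act by $c_\gamma$ on the values of functions and trivially on $\Sigma$. Let $j_0(h)$ be the constant function $h$. Then $j_0$ is injective and equivariant. Constant functions commute with $\Sigma$, so $\theta_{\partial h}=\operatorname{Ad}j_0(h)$. Viewing $\gamma$ and $h$ as elements of $\Sigma$, we have
$$\theta_\gamma(f)=\gamma^{-1}f\gamma,\qquad j_0(h)=h^{-1}f\,h\,f^{-1}.$$
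Thus the finitely generated group $B=\langle f,\Sigma\rangle$ is $\Gamma$-invariant, and every $j_0(h)$ is a commutator in $B$.

By [EJ, Theorem 1.1], the group generated by elementary $n\times n$ matrices over a finitely generated unital ring has property (T) for $n\ge3$. Take
$$\Pi=EL_3(\mathbb Z[B]),$$
with the entrywise action of $\Gamma$. Let $j(h)$ be the scalar matrix $j_0(h)1_3$.

It remains to check that $j(h)\in\Pi$. By Whitehead's lemma, $\operatorname{diag}(u,u^{-1})\in EL_2$ for every unit $u$. For units $u,v$,
$$\operatorname{diag}(uvu^{-1}v^{-1},1)=\operatorname{diag}(u,u^{-1})\operatorname{diag}(v,v^{-1})\operatorname{diag}((vu)^{-1},vu).$$
Apply this in each of the three diagonal positions. The other properties of $j$ follow from those of $j_0$. ∎

*Proof of Theorem B.* Choose a homomorphism from a countable free group $F$ to $G$ whose image meets every component. Conjugation lifts to an action of $F$ on the universal cover $\widetilde{G^0}$. After pulling back along $\widetilde{G^0}\rtimes F\to G$, we may assume that $G^0$ is simply connected.

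By (L2), $\partial(H^0)$ is closed and $H^0\cap\ker\partial=(\ker\partial)^0$, which is compact. Hence $\partial|_{H^0}$ is proper. Divide out $H^0$. Now $H$ is countable and discrete, so $G^0$ acts trivially on it.

Apply Lemma 5 to $(G/G^0,H)$, and let $G$ act on $\Pi$ through $G/G^0$. Put
$$E=\Pi\rtimes G,\qquad \iota(h)=(j(h)^{-1},\partial h).$$
Since $\theta_{\partial h}=\operatorname{Ad}j(h)$, the map $\iota$ is a homomorphism and its image commutes with $\Pi$. Also $g\iota(h)g^{-1}=\iota(c_gh)$ for $g\in G$. Since $j$ is injective, $\iota$ is injective and its image meets the open subgroup $G$ trivially. So $\iota$ is a closed embedding.

Lemma 2 applies with $\Lambda=H$. The group $H\times_GE$ is the direct product of the graph of $\iota$ and $\{1\}\times\Pi$. Thus $\mathcal C$ reduces to $(G',\Pi)$, where $G'=E/\iota H$ is a second countable Lie group. If $\ker\partial$ was discrete, every move was an equivalence.

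Property (T) provides the Kazhdan projection $e_\Pi\in C^*(\Pi)$, whose image in every unitary representation is the projection onto the invariant vectors [AW]. This description shows that every automorphism of $\Pi$ fixes $e_\Pi$. Let $p$ be as in Lemma 1. By (2), $e=\upsilon(e_\Pi)$ is a natural central projection in $\mathcal M(pA\rtimes G')$. A representation sends $e$ to $1$ exactly when it sends every $\upsilon_h$, $h\in\Pi$, to $1$. Therefore
$$e\,(pA\rtimes G')\cong pA\rtimes(G',\Pi)\cong A\rtimes\mathcal C .$$
Let $G'$ act trivially on $(1-p)A$, and extend $e$ by zero. ∎

## 6. Proof of Theorem C

Give $Z=(\mathbb R,+)$ and $L=\mathbb R^\times$ the **discrete** topology. Fix $\zeta\in\mathbb T$ of infinite order. Our example is
$$G=L\times\mathbb T,\qquad H=Z\times\mathbb Z,\qquad \partial(z,n)=(1,\zeta^n),\qquad c_{(l,w)}(z,n)=(lz,n).$$
Let $Y=\widehat Z$, a compact group with neutral element $0$. The group $L$ acts on it by $(ly)(z)=y(l^{-1}z)$. For $z\in Z$, define $\hat z\in C(Y)$ by $\hat z(y)=y(z)$.

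We use commutative test algebras. Let $S$ be a locally compact $L$-space with a continuous equivariant map $r\colon S\to Y$ and a continuous invariant map $\lambda\colon S\to\mathbb T$. Let $\mathbb T$ act trivially, and put $u_{(z,n)}=(\hat z\circ r)\lambda^n$. This defines an action of $\mathcal C$ on $C_0(S)$ with $\upsilon_h=u_h^*\delta_{\partial h}$, where $\delta_g$ are the canonical unitaries of the crossed product [BM, Example 2.12]. Fourier transform on $\mathbb T$ gives
$$C_0(S)\rtimes\mathcal C\cong C_0\bigl(\{(s,m)\in S\times\mathbb Z: r(s)=0,\ \lambda(s)=\zeta^m\}\bigr)\rtimes L.\tag{3}$$
Continuous $L$-maps compatible with $r$ and $\lambda$ induce equivariant nondegenerate homomorphisms into multiplier algebras.

In a factorisation with at most two steps, either no fibre step follows a group step, or there is one group step followed by one fibre step. We exclude both cases.

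### Case I: no fibre step follows a group step

Take $S=\mathbb T$ with trivial $L$-action, $r=0$ and $\lambda=\mathrm{id}$. Consider also its one-point subspaces. The fibre steps turn $C(\mathbb T)$ into $C(S_0)$ for a closed set $S_0\subset\mathbb T$. By naturality for the evaluation maps, they turn $C(\{w\})$ into $\mathbb C$ if $w\in S_0$, and into $0$ otherwise.

A group crossed product is zero only when its coefficient algebra is zero. So the set of $w$ with $C(\{w\})\rtimes\mathcal C\neq0$ is the closed set $S_0$. By (3) this set is $\zeta^{\mathbb Z}$, which is not closed.

### Case II: a group step followed by a fibre step

Suppose that $A\rtimes\mathcal C\cong(A\rtimes J)_x$ naturally, for a locally compact group $J$ and a point $x\in X$. From now on $\lambda\equiv1$. We will construct a representation that the fibre step cannot remove.

**Step 1: near $0\in Y$, every element of $L$ is realised by an element of $J$.** The Fell bundle over $J$ with unit fibre $C_0(S)$ determines a continuous action of $J$ on $S$. It is characterised by
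$$k\,b=b\,(k\circ g)\qquad(k\in C_0(S),\ b\text{ of degree }g).\tag{4}$$
By naturality and (BM3), all the maps of test spaces described above are $J$-equivariant.

Take $Y$ with $r=\mathrm{id}$, and take $L\times Y$ with $l'(l,y)=(l'l,y)$ and $r(l,y)=ly$. The inclusions $L\times\{y\}\subset L\times Y$ and the map $r\colon L\times Y\to Y$ are $J$-equivariant. So there is a continuous map $\kappa\colon J\times Y\to L$ with
$$g\cdot(1,y)=(\kappa(g,y),y),\qquad g\cdot y=\kappa(g,y)\,y .$$

Let $D=C_0(L\times\{0\})$. The algebra $D\rtimes J$ is a direct sum indexed by the $J$-orbits in $L\times\{0\}$. By (3), its fibre at $x$ is the simple algebra $\mathbb K(\ell^2L)$. Thus exactly one orbit contributes to this fibre. Right translations of $L$ are $\mathcal C$-equivariant, so they induce $C_0(X)$-linear automorphisms of $D\rtimes J$. They must preserve the distinguished orbit, which is therefore all of $L\times\{0\}$. Hence
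$$\kappa(J\times\{0\})=L.\tag{5}$$

**Step 2: countably many relations.** Let $\mathcal B$ be the Fell bundle over $J$ with unit fibre $C(Y)$, and put $B=C^*(\mathcal B)$. By (3), evaluation at $0$ induces an isomorphism $C(Y)\rtimes\mathcal C\to C^*(L)$. Naturality gives $B_x\cong C^*(L)$ and
$$(\hat z-1)B\subset C_0(X\setminus\{x\})B\qquad(z\in Z).\tag{6}$$
The trivial character of $L$ gives a character $\varphi$ of $B$ that factors through $B_x$. We also write $\varphi$ for the corresponding one-dimensional representation of $\mathcal B$. By (6), it is evaluation at $0$ on $C(Y)$.

By saturation, $\varphi$ is nonzero on every fibre of $\mathcal B$. A partition of unity gives a continuous section $t$ of $\mathcal B$ with $\varphi(t(g))=1$ for all $g$. Choose $\beta\in C_c(J)$ with $\beta\ge0$, $\beta(1)>0$ and $\int\beta=1$. Put $a=\beta t\in C_c(\mathcal B)$, so that $\varphi(a)=1$. For each **rational** $z$, (6) and Cohen's factorisation theorem give
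$$(\hat z-1)a=f_zb_z,\qquad f_z\in C_0(X\setminus\{x\}),\quad b_z\in B.\tag{7}$$

**Step 3: a representation in which all $f_z$ annihilate a vector.** Choose a countable set $\mathcal D\subset C_c(\mathcal B)$ that contains $a$ and has every $f_za$, $z\in\mathbb Q$, in its norm closure. Let $J_0\subset J$ be an open $\sigma$-compact subgroup containing the supports of all elements of $\mathcal D$. The elements
$$t(g)^*t(g),\qquad t(gh)^*t(g)t(h),\qquad t(g)^*d(g)\qquad(g,h\in J_0,\ d\in\mathcal D)\tag{8}$$
form a $\sigma$-compact, hence separable, subset of $C(Y)$. The map $g\mapsto\kappa(g,\cdot)$ is locally constant. So only countably many functions $\kappa(g,\cdot)$ occur for $g\in J_0$, and each has finite range.

Every continuous function on $Y$ lies in the closed span of countably many $\hat z$. Hence there is a countable subfield $\Bbbk\subset\mathbb R$ containing $\kappa(J_0\times\{0\})$ such that the functions (8), and the functions $\kappa(g,\cdot)$ for $g\in J_0$, are all constant on the compact subgroup
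$$O=\Bbbk^\perp\subset Y .$$
Evaluating at $0$ shows that the constants in (8) are $1$, $1$ and $\varphi(d(g))$.

Each $g\in J_0$ acts on $O$ by the group automorphism $\kappa(g,0)$, and so preserves its Haar probability measure. After restriction to $O$, the $t(g)$ are isometries with $t(g)t(h)=t(gh)$, hence unitaries. Thus the restriction of $\mathcal B|_{J_0}$ to $O$ is the semidirect product bundle of this action. It has the representation $\rho$ on $L^2(O)$ given by
$$(\rho(b)\eta)(y)=(t(g)^*b)(g^{-1}y)\,\eta(g^{-1}y)\qquad(b\in\mathcal B_g,\ g\in J_0).$$

Induce $\rho$ from the open subgroup $J_0$ to a representation $\pi$ of $\mathcal B$ [FD, Chapter XI]. Its Hilbert space is
$$\bigoplus_{gJ_0\in J/J_0}\mathcal B_g\otimes_{C(Y)}L^2(O).$$
The bundle $\mathcal B|_{J_0}$ acts by $\rho$ on the summand $L^2(O)$. Elements of degree outside $J_0$ map this summand into its orthogonal complement.

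Let $P$ be the projection onto $L^2(O)$, and let $\xi\in L^2(O)$ be the constant function $1$. For every $d\in C_c(\mathcal B)$, the vector $P\pi(d)\xi$ is the continuous function
$$\eta_d(y)=\int_{J_0}(t(g)^*d(g))(g^{-1}y)\,dg,\qquad\text{with}\quad\eta_d(0)=\int_{J_0}\varphi(d(g))\,dg.\tag{9}$$
For $d\in\mathcal D$ we obtain $\pi(d)\xi=\varphi(d)\xi$. This identity passes to the closure of $\mathcal D$. In particular $\pi(a)\xi=\xi$, and
$$\pi(f_z)\xi=\pi(f_za)\xi=\varphi(f_za)\xi=0\qquad(z\in\mathbb Q).\tag{10}$$

**Step 4: the contradiction.** Choose $l\in\mathbb R\setminus\Bbbk$. By (5), there is $g_1\in J$ with $\kappa(g_1,0)=l$. Put $b=t(g_1)$ and $d=b^*ab\in C_c(\mathcal B)$. Up to a positive constant, $\varphi(d(g))$ equals $\beta(g_1gg_1^{-1})$. So $\eta_d(0)>0$ by (9).

For $z\in\mathbb Q$, equations (4) and (7) and the centrality of $f_z$ give
$$(\hat z\circ g_1-1)\,d=b^*(\hat z-1)ab=b^*b_zb\,f_z .$$
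By (10), this element annihilates $\xi$. Applying $P$ gives $(\hat z\circ g_1-1)\eta_d=0$ almost everywhere on $O$, and hence everywhere by continuity.

The set $U=\{y\in O:\eta_d(y)\ne0,\ \kappa(g_1,y)=l\}$ is a neighbourhood of $0$ in $O$. We have shown that
$$y(l^{-1}z)=1\qquad(y\in U,\ z\in\mathbb Q).$$
Now $U$ contains $(\Bbbk+F)^\perp$ for some finitely generated subgroup $F\subset Z$. Pontryagin duality gives $l^{-1}\mathbb Q\subset\Bbbk+F$. But $l^{-1}\mathbb Q\cap\Bbbk=0$, because $\Bbbk$ is a field not containing $l$. So $\mathbb Q$ embeds in the finitely generated Abelian group $(\Bbbk+F)/\Bbbk$, which is impossible. This proves Theorem C. ∎
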